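# The order of a $p$-group is not determined by its integral cohomology groups

Claude

*Autonomous unpublished manuscript*

## Introduction.

Let $p$ be any prime. We construct finite $p$-groups $G$ and $H$ such that $|H|=p|G|$ and $H^n(G)\cong H^n(H)$ for every $n$. (Cohomology has integer coefficients when none are shown.) The two groups also have isomorphic mod-$p$ cohomology rings, and there are chains of such groups of any finite length (Corollary 8). Our second result is that for every $p$ there are arbitrarily many $p$-groups with isomorphic integral cohomology *rings* and pairwise non-isomorphic centres (Corollary 7).

Alperin and Atiyah found distinct groups of order 24 with isomorphic integral cohomology rings (see [4, p. 86]), and Larson gave arbitrarily large families of metacyclic examples [6]. These are not $p$-groups. Pairs of $p$-groups with isomorphic integral cohomology groups were found by Yagita for $p\geq5$ [13], and by Leary for every $p$ [7]. By calculating the rings, Leary also obtained pairs of 3-groups with isomorphic integral cohomology rings [8]. We know of no earlier $p$-groups with this stronger property for $p\neq3$. At the end of [7], Leary records that he knows no two finite groups of different orders with isomorphic integral cohomology groups. Corollary 8 settles this question.

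We work with deep finite quotients of a group that is virtually central and free abelian. Their cohomology splits into a part of small exponent and a part of large exponent. This extends to higher rank the idea of [7], which rests on a technique of Kropholler and Huebschmann [5]. Our Proposition 1 is in the spirit of the results on mod-$p$ cohomology in [2, 3, 12]. To change the order we look for a multiplicative relation among invariants of direct products, as Piwek did for order types [10]. The main new step is Lemma 6, which shows that a large class of discrepancies between the cohomology of two groups can be cancelled by direct factors of equal order.

## Methods.

**Notation.** Let $Q$ be a finite $p$-group with a surjection onto $A=(\mathbf Z/p^s)^k$, and let $K$ be the kernel. Put $L=\mathbf Z^k$. Given integers $M_1,\dots,M_k\geq s$, put $B=\prod\mathbf Z/p^{M_i}$ and form the fibre products
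$$X=Q\times_AL,\qquad G=G(M)=Q\times_AB.$$
Thus $G$ is a quotient of $X$ of order $|K|\,|B|$. A statement holds for *deep* $M$ if, whenever the differences $M_i-M_j$ are fixed, it holds for all large $M_1$.

Cochains and cohomology groups will be localised at $p$. Let $\Lambda=H^*(L)$, the exterior algebra on $a_1,\dots,a_k$, and let $\partial_i$ be the derivation with $\partial_ia_j=\delta_{ij}$. For a graded group $V$, write $V[y]$ for $V\otimes\mathbf Z[y_1,\dots,y_k]$, where each $y_i$ has degree two.

Let $T$ be the torsion subgroup of $H^*(X)$, and put $F=H^*(X)/T$. The subgroup $p^sL$ of $X$ has index $|Q|$, so the transfer shows that $|Q|T=0$. Since $K$ is finite, $F$ is a subring of $\Lambda\otimes\mathbf Q$ containing $\Lambda$ with finite index.

Choose a resolution $W$ of $\mathbf Z$ by $Q$-modules that are free of finite rank over $K$. Then $C={\rm Hom}_K(W,\mathbf Z)$ is a complex of $A$-modules, with differential $\delta$ say. Let $R$ be the tensor product of the periodic resolutions for the factors of $B$. Then $W\otimes R$ is a projective resolution for $G$, and so $H^*(G)$ is the cohomology of $E={\rm Hom}_B(R,C)=\Lambda[y]\otimes C$. With the usual sign rule, the differential is
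$$D=D_0+\sum_ip^{M_i-s}y_i\partial_iN_i,\qquad D_0=\delta+\sum_ia_i(\sigma_i-1).$$
Here $\sigma_i$ is the $i$th generator of $A$ and $N_i=1+\sigma_i+\dots+\sigma_i^{p^s-1}$. Similarly $(\Lambda\otimes C,D_0)$ computes $H^*(X)$. Inflation from $B$ or $L$ is induced by the augmentation $\mathbf Z\to C$.

The first two propositions compare the cohomology of $G$ with that of $X$. Together they give a criterion for two rings to be isomorphic.

**Proposition 1.** *If every $M_i\geq s+2l$, then $D\equiv D_0$ modulo $p^l$, and the resulting isomorphism $H^*(G;\mathbf Z/p^l)\cong H^*(X;\mathbf Z/p^l)[y]$ is one of rings.*

**Proof.** Let $G_0=G(s+l,\dots,s+l)$. Its differential is also congruent to $D_0$. The standard comparison of periodic resolutions shows that inflation from $G_0$ to $G$ substitutes $p^{M_i-s-l}y_i$ for $y_i$, and that inflation to $X$ substitutes $0$.

Hence the part of $H^*(G;\mathbf Z/p^l)$ of degree zero in the $y_i$ is the image of inflation from $G_0$. It is therefore a subring, and it inflates isomorphically onto $H^*(X;\mathbf Z/p^l)$. Multiplication by $y_i$ comes from a shift of the resolution $W\otimes R$, so it is the cup product with a class of degree two. ∎

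**Proposition 2.** *The operators $p^s\partial_i$ preserve $F$. Put $d=\sum p^{M_i}y_i\partial_i$. For deep $M$ and all $n>0$,*
$$H^n(G)\cong T[y]^n\oplus H^n(F[y],d).$$

**Proof.** The operator $\partial_iN_i$ anticommutes with $D_0$, and so acts on $F$. It acts on $\Lambda$ as $p^s\partial_i$, and hence does so on all of $F$.

Put $m=\min M_i-s$ and write $D=D_0+p^mD_1$. Then $D_1$ does not depend on $m$, and it induces $d_1=p^{-m}d$ on $F[y]$. Rationally $(F[y],d_1)$ is a Koszul complex. Its cohomology in positive degrees is thus a torsion group, finitely generated over $\mathbf Z[y]$, and so has finite exponent. We may therefore choose $l$ such that the non-zero elementary divisors of $D_0$ and $d_1$, in all degrees, divide $p^l$. Take $m>2l$.

Both $(E,D)$ and $(F[y],d_1)$ have the rational cohomology of a point, and $F[y]$ is $H^*(E,D_0)$ modulo torsion. Induction on the degree shows that in each degree
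$${\rm rank}\,D={\rm rank}\,D_0+{\rm rank}\,d_1.$$
Choose bases of $E^{n-1}$ and $E^n$ that put $D_0$ in Smith normal form, with non-zero block $\Delta$. Then
$$D=\begin{pmatrix}\Delta+p^mY_1&p^mY_2\\ p^mY_3&p^mY\end{pmatrix}.$$
The block $Y$ is the map induced by $D_1$ from $\ker D_0$ to ${\rm coker}\,D_0$ modulo torsion. It is the composite of a surjection onto $F[y]^{n-1}$, the map $d_1$, and a split injection. So it has the same non-zero elementary divisors as $d_1$.

Since $p^l\Delta^{-1}$ is integral, row and column operations reduce $D$ to $\Delta\oplus p^mY'$, where $Y'\equiv Y$ modulo $p^{m-l}$. The matrices $Y'$ and $Y$ have the same rank, and $m-l>l$, so they have the same elementary divisors. Finally, $H^n(G)$ is the torsion subgroup of the cokernel of $D$. ∎

**Lemma 3.** *Suppose that $Q=K\rtimes A$, so that $G=K\rtimes B$, and that $p^lT=0$. Let $\gamma$ be an automorphism of $L$ congruent to the identity modulo $p^l$. Form $X'=K\rtimes L$ and $G'=K\rtimes B$ using the action of $L$ composed with $\gamma$. Then for deep $M$ the graded rings $H^*(G)$ and $H^*(G')$ are isomorphic.*

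**Proof.** Take $W$ to be the normalised bar resolution of $K$. Then $C=\mathbf Z\oplus\bar C$, and correspondingly $E=\Lambda[y]\oplus\bar E$. We have $F=\Lambda$ and $H^*(\bar E,D_0)=T[y]$. Also $H^*(G)=H^*(B)\oplus I$, where $I=H^*(\bar E,D)$ is the kernel of restriction to $B$. Proposition 2 and cancellation give $I^n\cong T[y]^n$ for all $n$. Both groups are killed by $p^l$, so both embed in the cohomology of $\bar E/p^l$.

The two images coincide. Indeed, write $D=D_0+p^mD_1$ with $m\geq2l$, and let $\xi\in\bar E$ satisfy $D\xi=0$. Then $D_1\xi$ is a $D_0$-cocycle, so $p^lD_1\xi=D_0\eta$ for some $\eta\in\bar E$. Now $\xi+p^{m-l}\eta$ is a $D_0$-cocycle congruent to $\xi$ modulo $p^l$. This gives one inclusion, and the orders in each degree are equal.

The same applies to $G'$, with $T'$ and $I'$ in place of $T$ and $I$. The isomorphism $X'\to X$ defined by $\gamma$ induces a ring isomorphism on mod-$p^l$ cohomology that carries $T$ onto $T'$ and fixes $\Lambda/p^l$ pointwise. By Proposition 1 we obtain a ring isomorphism
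$$H^*(G;\mathbf Z/p^l)\to H^*(G';\mathbf Z/p^l)$$
that commutes with inflation from $B$ and carries $I$ onto $I'$. The resulting map $I\to I'$ is multiplicative and $H^*(B)$-linear. Its sum with the identity of $H^*(B)$ is the required isomorphism. ∎

**Notation.** For a group or complex $\Gamma$, let $\rho_n$ be the rank of $H^n(\Gamma)$. For $r\geq1$, let $c_{n,r}$ be the number of finite cyclic summands of $H^n(\Gamma)$ of order at least $p^r$. Put
$$P_r(\Gamma)=\sum_n\rho_nt^n+(1+t^{-1})\sum_nc_{n,r}t^n.$$
This is the Poincaré series of the $r$th page of the Bockstein spectral sequence, and we call $r$ its *level*. By the Künneth theorem, $P_r$ is multiplicative on direct products. Two finite $p$-groups have isomorphic integral cohomology groups if and only if they have the same $P_r$ for all $r$. For deep $M$, Proposition 2 gives two formulas, which between them cover every level:
$$P_r(G)=P_r(X)/(1-t^2)^k\quad\text{if }r\leq\min M_i-s,\tag{1}$$
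$$P_r(G)=P_r(F[y],d)\quad\text{if }p^r>|Q|.\tag{2}$$

Call two finite $p$-groups *matched* if they have the same order and isomorphic mod-$p$ cohomology rings. Call $f\in1+t\mathbf Z[[t]]$ *removable* if for every sufficiently large $r$ there are matched groups $G,G'$ with
$$P_r(G)=fP_r(G'),\qquad P_q(G)=P_q(G')\ \text{ for }q\neq r.$$
Taking direct products shows that the removable series form a group under multiplication. We write $f\sim f'$ if $f/f'$ is removable.

To find removable series we first show that the lattice $F$ can be prescribed rather freely. For $S\subseteq\{1,\dots,k\}$, let $a_S$ be the product of the $a_i$ with $i\in S$. For $w\in\mathbf N^k$, put $w(S)=\sum_{i\in S}w_i$.

**Proposition 4.** *Let $\tau$ be a function from the subsets of $\{1,\dots,k\}$ to $\mathbf N$ that vanishes on sets with at most one element. Suppose that for each $S$ there is $w\in\mathbf N^k$ with $w(S)=\tau(S)$ and $w(S')\geq\tau(S')$ for all $S'$. Then $s$ and $Q$ can be chosen so that the elements $p^{-\tau(S)}a_S$ form a basis of $F$.*

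**Proof.** Choose one such $w$ for each $S$, and take $s$ larger than every sum $w_i+\tau(S')$. Let $L_w=\prod p^{w_i}\mathbf Z$, and let $A_w$ be its image in $A$.

Let $V$ be an $A$-module of finite $p$-power order, and suppose that $\xi\in H^n(A;V)$, with $n\geq2$, vanishes on every $A_w$. We claim that there is a surjection from a finite $p$-group onto $A$ that splits over every $A_w$ and inflates $\xi$ to zero. For $n=2$, take the extension classified by $\xi$. For $n>2$, embed $V$ in the module of all functions $A\to V$, with quotient $V'$. The connecting map identifies $H^{n-1}(-;V')$ with $H^n(-;V)$ on every subgroup of $A$, and it commutes with inflation. The claim follows by induction.

For $|S|\geq2$, regard $a_S$ as an element of $H^{|S|}(A;\mathbf Z/p^{\tau(S)})$. On $A_w$ each $a_i$ is divisible by $p^{w_i}$, so $a_S$ vanishes there. Apply the claim to each of these classes, and let $Q$ be the fibre product over $A$ of the groups obtained. Then $a_S$ is divisible by $p^{\tau(S)}$ in $H^*(X)$.

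On the other hand, $X\to L$ splits over each $L_w$. So $F$ is contained in $H^*(L_w)$, which is the span of the elements $p^{-w(S')}a_{S'}$. Using the $w$ chosen for $S$, we see that the coefficient of $a_S$ in any element of $F$ has denominator dividing $p^{\tau(S)}$. ∎

From now on put $x=t/(1+t)$, so that $t=x/(1-x)$. If $\mathcal A$ is a family of subsets of an $n$-element set, put
$$\Pr(\mathcal A)=\sum_{S\in\mathcal A}x^{|S|}(1-x)^{n-|S|}=(1+t)^{-n}\sum_{S\in\mathcal A}t^{|S|}.$$
We shall use a classical fact (see [11, Part VI]): a polynomial that is positive on $(0,1)$ is, for all large $n$, a combination of the terms $x^i(1-x)^{n-i}$ with non-negative coefficients. These terms form a basis for the integer polynomials of degree at most $n$, so for an integer polynomial the coefficients are integers.

**Proposition 5.** *Let $\alpha,\beta\in\mathbf Z[x]$ each be either zero or positive on $(0,1)$. Suppose that $\alpha(0)=0$ and that $\alpha+\beta<1$ on $(0,1)$. Then*
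$$1-t(\alpha+x\beta)\ \sim\ (1-t\alpha)(1-tx\beta).$$

**Proof.** Apply the fact just quoted to $\alpha$, $\beta$ and $1-\alpha-\beta$. For some $n$ we obtain disjoint families $\mathcal A,\mathcal B$ of subsets of $\{3,\dots,n+2\}$ with $\Pr(\mathcal A)=\alpha$, $\Pr(\mathcal B)=\beta$ and $\emptyset\notin\mathcal A$. Put $k=n+2$ and $c=k(k+1)$. For $S\subseteq\{3,\dots,k\}$ define
$$\epsilon(S)=\epsilon(S\cup\{2\})=0,\qquad\epsilon(S\cup\{1\})=1_{\mathcal A}(S),\qquad\epsilon(S\cup\{1,2\})=1_{\mathcal A\cup\mathcal B}(S).$$
Put $\tau(\emptyset)=0$, and $\tau(S)=c(|S|-1)+\epsilon(S)$ for non-empty $S\subseteq\{1,\dots,k\}$.

This increasing function satisfies the hypothesis of Proposition 4. Given $S$, take $w_i=\max\tau$ outside $S$, and divide $\tau(S)$ as evenly as possible among the elements of $S$. For a non-empty proper subset $S'$ of $S$ we have
$$w(S')\geq|S'|\big(\tau(S)/|S|-1\big)\geq c(|S'|-1)+c/k-k\geq\tau(S').$$
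Let $Q$ be as in that proposition. Put $h=ck$, which exceeds $\max\tau$, and take $M_i=m+(i-1)h$ with $m$ large.

The complex $(F[y],d)$ is graded by $\mathbf N^k$, with $a_j$ and $y_j$ both having the $j$th unit vector as degree. The piece of degree $\nu\neq0$ has basis $e_S=p^{-\tau(S)}a_Sy^{\nu-S}$, where $S$ runs over the subsets of the support of $\nu$. Let $i$ be the least element of this support, and put $\Delta_i(S)=\tau(S\cup\{i\})-\tau(S)$. Since $h>\max\tau$, for $i\notin S$ we have
$$de_{S\cup\{i\}}=p^{M_i-\Delta_i(S)}\big(e_S+\text{an integral combination of the }e_{S'}\text{ with }i\in S'\big).$$
So the piece is a direct sum of two-term complexes. In all, there is one cyclic summand for each $i$, each $S\subseteq\{i+1,\dots,k\}$ and each monomial $\mu$ in $y_i,\dots,y_k$. It has order $p^{M_i-\Delta_i(S)}$ and lies in degree $|S|+2+\deg\mu$.

The summands belonging to $i$ therefore contribute $t(1-t)^{-(k-i+1)}\Pr(\Delta_i\leq M_i-r)$ to $P_r$. Summing over $i$ gives
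$$P_r(F[y],d)=(1-t)^{-(k-i+1)}\big(1-t\Pr(\Delta_i>M_i-r)\big)\qquad\text{for }M_{i-1}<r\leq M_i,$$
where $M_0=0$. For $r>M_k$ the series is 1.

Let $G=G(M)$, and let $G'$ be obtained by interchanging $M_1$ and $M_2$. These groups are matched, by Proposition 1. The formula above applies to $G'$ with the indices 1 and 2 interchanged. For either index and either group, $\Delta(\emptyset)=0$ and all other values of $\Delta$ are $c$ or $c+1$. By (1) and (2), $G$ and $G'$ can thus differ only at the levels $r=m-c$ and $r+h$.

At these two levels the values of $\Pr(\Delta>c)$ are $\alpha+x\beta$ and $0$ for $G$, and $x\beta$ and $\alpha$ for $G'$. Hence
$$\frac{P_r(G)}{P_r(G')}=\frac{1-t(\alpha+x\beta)}{1-tx\beta},\qquad\frac{P_{r+h}(G)}{P_{r+h}(G')}=\frac1{1-t\alpha}.$$
Repeat the construction with $\mathcal B$ empty and the same $m$, obtaining groups $H$ and $H'$. Then $G\times H'$ and $G'\times H$ are matched. They differ only at level $r$, and there by the required factor. ∎

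**Lemma 6.** *Let $f\in1+t^4\mathbf Z[[t]]$ be a quotient of two polynomials in $1+t\mathbf Z[t]$ that have no zero in $[0,1]$. Then $f$ is removable.*

**Proof.** For $\kappa\in\mathbf Z[x]$, let $[\kappa]$ be the class of $1-x^2\kappa$ modulo removable series, written additively. Let $\kappa_1$ and $\kappa_2$ be zero or positive on $(0,1)$. Proposition 5, with $\alpha=x(1-x)\kappa_1$ and $\beta=(1-x)\kappa_2$, gives
$$[\kappa_1+\kappa_2]=[\kappa_1]+[\kappa_2]\quad\text{if }(1-x)(x\kappa_1+\kappa_2)<1\text{ on }(0,1).\tag{3}$$
The condition holds if $\kappa_1,\kappa_2\leq1$, and also if $\kappa_1\leq2$ and $\kappa_2\leq x^2$.

For $i\geq0$ put $\kappa=1+x^i-x^{i+2}$. Then $1-x^2\kappa=(1-x^2)(1-x^{i+2})$, and so by (3)
$$[\kappa]=[1]+[x^i]=[1+x^i]=[\kappa]+[x^{i+2}].$$
Thus $[x^i]=0$ for $i\geq2$. Since $x^i(1-x)^j=x^i(1-x)^{j+1}+x^{i+1}(1-x)^j$, induction on $j$ gives $[x^i(1-x)^j]=0$ for $i\geq2$ and all $j$.

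Let $\mathcal C$ be the set of functions $1-x^4\varphi$, where $\varphi$ is continuous on $[0,1]$ and takes integer values at 0 and 1. Give $\mathcal C$ the metric defined by the supremum norm of $\varphi$. It is closed under multiplication, and multiplication is continuous.

The integer polynomials in $\mathcal C$ are dense. This is also classical (see [9]): the Bernstein polynomials $\sum\binom ni\varphi(i/n)x^i(1-x)^{n-i}$ converge uniformly to $\varphi$, and rounding each $\binom ni\varphi(i/n)$ down to an integer changes them by at most $1/n$.

Let $\mathcal O$ be the open subset of $\mathcal C$ defined by requiring $\varphi>0$ and $x^3(1-x)\varphi<1$ on $[0,1]$. Every integer polynomial in $\mathcal O$ is removable. To see this, write $x^2\varphi$ as a sum of terms $x^i(1-x)^{n-i}$ with $2\leq i\leq n$, repetitions being allowed. We have $x^i(1-x)^{n+1-i}\leq1/(n+1)$. So for large $n$ we may add the terms one at a time using (3), and we obtain $[x^2\varphi]=0$.

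Now substitute $t=x/(1-x)$ in $f$. This gives $f=f_0/f_1$, where $f_0,f_1\in1+x\mathbf Z[x]$ are positive on $[0,\frac12]$ and congruent modulo $x^4$. Multiply both by a truncation of $1/f_1$ plus a large multiple of $x^4$. We may then assume that they are still positive on $[0,\frac12]$ and have the form $f_i=1-x^4\varphi_i$. Next multiply each by a suitable positive power of the removable polynomial $1-x^4$. We may then also assume that $\varphi_0(0)=\varphi_1(0)$ and $\varphi_0(1)=\varphi_1(1)=1$. The segment $f_\lambda=(1-\lambda)f_0+\lambda f_1$, for $0\leq\lambda\leq1$, now lies in $\mathcal C$.

Fix $\lambda$, and choose $x_0\in(\frac12,\frac34)$ such that $f_\lambda>0$ on $[0,x_0]$. Let $\varphi$ equal $x^{-4}$ on $[x_0,1]$, and let it be linear on $[0,x_0]$ with $\varphi(0)=1$. Then $\rho=1-x^4\varphi$ lies in $\mathcal O$ and vanishes on $[x_0,1]$. The function $q$ that equals $\rho/f_\lambda$ on $[0,x_0]$ and zero elsewhere lies in $\mathcal C$, and $qf_\lambda=\rho$.

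By density there are an integer polynomial $q'\in\mathcal C$ and an open neighbourhood $U_\lambda$ of $f_\lambda$ such that $q'U_\lambda\subseteq\mathcal O$. All integer polynomials in $U_\lambda$ are then equivalent to $1/q'$. Two such neighbourhoods that meet have an integer polynomial in common. Since the segment is connected, $f_0\sim f_1$. ∎

## Examples.

We begin with rings. Take $k=2$ and $s\geq3$, and let $K$ be the regular representation of $\mathbf Z/p^s$ over $\mathbf F_p$. For $3\leq j\leq s$, let $L$ act on $K$ through
$$\chi_j(v_1,v_2)=p^jv_1+v_2\pmod{p^s}.$$
Let $G_j$ be the corresponding group $K\rtimes B$, where $B=\mathbf Z/p^m\times\mathbf Z/p^{m+s}$ and $m$ is large.

**Corollary 7.** *For every prime $p$ and every $N$, there are $N$ finite $p$-groups whose integral cohomology rings are isomorphic as graded rings, and whose centres are pairwise non-isomorphic.*

**Proof.** The spectral sequence of $K\rtimes L$ has three columns, and all its rows except the bottom one are killed by $p$. So $p^3T=0$. Each $\chi_j$ is the composite of $\chi_s$ with the automorphism $(v_1,v_2)\mapsto(v_1,p^jv_1+v_2)$ of $L$. Lemma 3 therefore shows that the rings $H^*(G_j)$ are all isomorphic.

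The centre of $G_j$ is the product of $\mathbf Z/p$ and the kernel of $\chi_j$ in $B$. This kernel is generated by $(1,-p^j)$ and $(0,p^s)$, so the centre has exponent $p^{m+s-j}$. Take $s=N+2$. ∎

For groups of different orders we use two families. Both involve the series
$$\Pi=\frac{1+t^{2p^2-1}}{1-t^{2p^2}},$$
which is congruent to 1 modulo $t^4$ and has a simple pole at $t=1$.

**Metacyclic groups.** Let $b\geq2$. For $e=1,2$, let $X_e=\mathbf Z/p^{b+e}\rtimes\mathbf Z$, where the generator acts as multiplication by $1+p^b$. This is a group of the type considered above, with $k=1$, $s=2$ and $F=\Lambda$. The Wang sequence gives
$$H^{2j}(X_e)\cong H^{2j+1}(X_e)\cong\mathbf Z/p^{\,b+\min(e,v_p(j))}\qquad(j\geq1).$$
It also shows that $H^*(X_e;\mathbf F_p)$ is the tensor product of an exterior algebra on two classes of degree one and a polynomial algebra on a class of degree two. (The classes of degree one have square zero because they lift to $\mathbf Z/p^2$.)

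Let $J_e$ be the quotient $G(M)$ of $X_e$, for the same large $M$. Then $|J_2|=p|J_1|$, and the mod-$p$ cohomology rings are isomorphic by Proposition 1. By (1) and (2),
$$P_{b+2}(J_2)=\Pi\,P_{b+2}(J_1),\qquad P_r(J_2)=P_r(J_1)\ \text{ for }r\neq b+2.\tag{4}$$

**Heisenberg groups.** We shall use these to show that $\Pi$ is removable. Let $g\geq3$ and $b\geq2$. Let $X^{(g)}$ be the set $\mathbf Z^g\times\mathbf Z^g\times\mathbf Z/p^{b+1}$ with product
$$(u,u',c)(v,v',c')=(u+v,\ u'+v',\ c+c'+p^b\,u\cdot v').$$
Reducing the first two coordinates modulo $p$ gives a group $Q$, so this is of our type with $k=2g$ and $s=1$. Let $G^{(g)}$ be its quotient with all the $M_i$ equal to one large integer $M$.

The class of this central extension is the reduction of $p^b\omega$, where $\omega=\sum_{i\leq g}a_ia_{g+i}$. So the classifying space of $X^{(g)}$ is the circle bundle over $BL\times\mathbf{CP}^\infty$ with Euler class $p^b\theta$, where $\theta=pz-\omega$ and $z$ generates $H^2(\mathbf{CP}^\infty)$. Since $\theta$ is not a zero divisor in $\Lambda[z]$, the Gysin sequence gives
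$$H^*(X^{(g)})=\Lambda[z]/(p^b\theta),\qquad F=\Lambda[\omega/p].$$
The Euler class vanishes modulo $p^2$, so the mod-$p$ cohomology ring is $(\Lambda/p)[z]$ with one more exterior generator of degree one. By Proposition 1, the groups
$$H=G^{(g+1)},\qquad H'=G^{(g)}\times(\mathbf Z/p^M)^2$$
are matched. Put $f_r=P_r(H)/P_r(H')$. For each $r$ we find $f_r$ modulo $t^4$, and the order of its pole at $t=1$.

*Levels below $M$.* Let $\Theta_{g,i}$ be the series whose coefficient of $t^n$ counts the elementary divisors of $\theta:\Lambda[z]^{n-2}\to\Lambda[z]^n$ that are at least $p^i$. By (1), the series $(1-t)^{2g}P_r(G^{(g)})$ is $1/(1-t)$ for $r\leq b$. For $b<r=b+i<M$ it is
$$1+(1+t^{-1})(1+t)^{-2g}\,\Theta_{g,i}.\tag{5}$$

For large $n$ the map $\theta$ is multiplication by $p-\omega$ on the even or the odd part of $\Lambda$. So $(1-t^2)\Theta_{g,i}$ is a polynomial, and it is zero for large $i$. Moreover (5) has a simple pole at $t=1$ if $i\leq j(g)$, and no pole there otherwise, where $p^{j(g)}$ is the exponent of $\Lambda/(p-\omega)$.

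Now $(p-\omega)^{-1}=\sum_{i\leq g}\omega^i/p^{i+1}$, and $\omega^i$ is $i!$ times a sum of distinct monomials. Hence
$$j(g)=\max_{0\leq i\leq g}\big(i+1-v_p(i!)\big).$$
This function increases by at most one at each step. It is unbounded, because $i-v_p(i!)$ is at least the sum of the base $p$ digits of $i$. We fix $g\geq3$ such that $j(g+1)=j(g)+1$.

In low degrees, $\theta\equiv-\omega$ modulo $p$. Multiplication by $\omega$ is injective modulo $p$ on $\Lambda^0$, on $\Lambda^1$, on the multiples of $z$ in degree two, and on the span of the monomials of $\Lambda^2$ other than the $a_ia_{g+i}$. The images of these pieces involve different monomials from one another, and from the image of the remaining piece. Multiplication by $\omega$ sends $\sum\lambda_ia_ia_{g+i}$ to an element with coefficients $\lambda_i+\lambda_j$ for $i<j$. So for odd $p$, all the elementary divisors with $n\leq4$ are 1.

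For $p=2$, the kernel modulo 2 is spanned by $\omega$. There is thus one further elementary divisor, with $n=4$, and it equals 2. Otherwise $\theta(\omega+2\xi)\equiv0$ modulo 4 for some $\xi$. This would make $\omega^2/2$ a multiple of $\omega$ in $\Lambda/2$, so that $\lambda_i+\lambda_j$ is odd for all $i<j$, which is impossible for $g\geq3$.

It follows that (5) modulo $t^4$ is independent of $g\geq3$. Thus $f_r\equiv1$ modulo $t^4$ for all $r<M$. Among these levels, $f_r$ has a simple pole at $t=1$ for $r=b+j(g+1)$, and neither a pole nor a zero there for any other $r$.

*Levels $M$ and above.* Here $P_{M+i}(G^{(g)})=P_{M+i}(F[y],d)$, by (2). This series does not depend on $b$ or $M$, and it is 1 for large $i$. The cohomology $V$ of $(F[y],d)$ is finitely generated over $\mathbf Z[y]$. Considering the Hilbert series of $p^{r-1}V/p^rV$, we see that the series is rational with denominator $(1-t^2)^{2g}$.

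The part of $V$ of exterior degree zero is $\mathbf Z[y]/(p^My_1,\dots,p^My_{2g})$. So for $i=0$ the pole at $t=1$ has order exactly $2g$. Multiplication by $a_j$ is a null-homotopy of multiplication by $p^My_j$, so $p^MV$ is killed by every $y_j$. Hence for $i>0$ the series is a polynomial.

Up to degree four, the only other parts of $V$ lie in degrees $n+1$ for $n=2,3$. They are the groups
$$\{\xi\in\Lambda^n\otimes\mathbf Q:\ \partial_j\xi\in F^{n-1}\text{ for all }j\}\,/\,p^MF^n.$$
The numerator is $\Lambda^n$. For $n=2$ this holds because $F^1=\Lambda^1$. For $n=3$ it holds because every cubic monomial has a quadratic factor that does not occur in $\omega$, and such a factor has an integral coefficient in every element of $F^2$.

Also $F^2/\Lambda^2\cong\mathbf Z/p$ and $F^3/\Lambda^3\cong(\mathbf Z/p)^{2g}$. So all the cyclic summands of $V$ in degrees one to four have order $p^M$, except for one in degree three and $2g$ in degree four, which have order $p^{M-1}$. Modulo $t^4$ we obtain $P_r(G^{(g)})\equiv1$ for $r>M$, and
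$$(1-t)^{2g}P_M(G^{(g)})\equiv1-(1-t)^{2g}(1+t)(t^2+2gt^3)\equiv1-t^2-t^3.$$
Thus for $r\geq M$ we again have $f_r\equiv1$ modulo $t^4$, and $f_r$ has neither a pole nor a zero at $t=1$.

**Corollary 8.** *For every prime $p$ and every $N$, there are finite $p$-groups $G_0,\dots,G_N$ with $|G_i|=p^i|G_0|$ and $H^n(G_i)\cong H^n(G_0)$ for all $i$ and $n$. Their mod-$p$ cohomology rings are also isomorphic.*

**Proof.** Consider the Heisenberg pair $H,H'$. The series $f_r$ is 1 except at a bounded number of levels $b+i$ and $M+i$, and at those levels it depends only on $i$. Each of the Poincaré series involved has non-negative coefficients, constant term 1, and denominator a power of $1-t^2$. So its numerator has no zero in $[0,1)$.

Put $r_0=b+j(g+1)$. By the calculations above, Lemma 6 applies to $f_r$ for each $r\neq r_0$, and to $f_{r_0}/\Pi$. Choose $b$ large and then $M$ large, so that each of these finitely many series can be removed at its own level. Multiplying $H$ and $H'$ by the groups that remove them, we obtain matched groups $\hat H,\hat H'$ with
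$$P_{r_0}(\hat H)=\Pi\,P_{r_0}(\hat H'),\qquad P_r(\hat H)=P_r(\hat H')\ \text{ for }r\neq r_0.$$

Now take the metacyclic pair $J_1,J_2$ for which the exceptional level in (4) is $r_0$. The groups $\Gamma=\hat H\times J_1$ and $\Gamma'=\hat H'\times J_2$ have the same $P_r$ for every $r$, and hence isomorphic integral cohomology groups. They have isomorphic mod-$p$ cohomology rings, and $|\Gamma'|=p|\Gamma|$. Put $G_i=\Gamma^{N-i}\times(\Gamma')^i$. ∎

**Remarks.** Neither corollary can be extended to an infinite family. Carlson's invariant $che(G)$ is a multiple of $|G|$ and depends only on the integral cohomology groups (see [1] and [7]). So only finitely many finite groups can share these cohomology groups.

The groups in Corollary 8 are very large, and we have not estimated their orders. We do not claim that their integral cohomology rings are isomorphic. Whether the integral cohomology ring of a finite group determines its order is not decided by our methods.

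## References.

1. J. F. Carlson, Exponents of modules and maps, *Invent. Math.* **95** (1989) 13–24.
2. J. F. Carlson, Coclass and cohomology, *J. Pure Appl. Algebra* **200** (2005) 251–266.
3. A. Díaz Ramos, O. Garaialde Ocaña and J. González-Sánchez, Cohomology of uniserial $p$-adic space groups, arXiv:1603.03197.
4. L. Evens, *The cohomology of groups*, Oxford University Press (1991).
5. J. Huebschmann, Cohomology of nilpotent groups of class 2, *J. Algebra* **126** (1989) 400–450.
6. D. S. Larson, The integral cohomology rings of split metacyclic groups, unpublished report, Univ. of Minnesota (1987).
7. I. J. Leary, $p$-groups are not determined by their integral cohomology groups, *Bull. London Math. Soc.* **27** (1995) 585–589; arXiv:0711.4838.
8. I. J. Leary, 3-groups are not determined by their integral cohomology rings, *J. Pure Appl. Algebra* **103** (1995) 61–79; arXiv:0711.4839.
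9. G. G. Lorentz, *Bernstein polynomials*, University of Toronto Press (1953).
10. P. Piwek, Solvable and nonsolvable finite groups of the same order type, *Algebra Number Theory* **19** (2025), no. 8.
11. G. Pólya and G. Szegő, *Problems and theorems in analysis II*, Springer (1976).
12. P. Symonds, Rank, coclass and cohomology, arXiv:1902.02888.
13. N. Yagita, Cohomology for groups of ${\rm rank}_p(G)=2$ and Brown–Peterson cohomology, *J. Math. Soc. Japan* **45** (1993) 627–644.
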